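\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}

\title[Galois groups and Newton polygons]{A reciprocity obstruction for Galois groups and Newton polygons of abelian varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\newcommand\bF{\mathbf F}
\newcommand\bQ{\mathbf Q}
\newcommand\bR{\mathbf R}
\newcommand\bZ{\mathbf Z}
\newcommand\fa{\mathfrak a}
\newcommand\fP{\mathfrak P}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}

\begin{document}

\begin{abstract}
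We disprove the conjecture of Arango-Pi\~neros, Frengley and Vemulapalli that local conditions decide which Galois groups and Newton polygons occur together for abelian varieties over finite fields. For supersolvable groups and some related groups, we prove their conjecture in every odd characteristic and give a necessary and sufficient condition in characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}
In a recent paper \cite{APFV}, Arango-Pi\~neros, Frengley and Vemulapalli described the exceptional Tate classes on a geometrically simple abelian variety over a finite field with commutative endomorphism algebra. Their description, which builds on \cite{DKZB}, uses only the Galois group of Frobenius and its action on the Newton polygon. They found a local condition at $p$ that this datum must satisfy, and conjectured that there is no other obstruction \cite[Section 1.3]{APFV}. We show that there is another one, and that it comes from the Hilbert reciprocity law.

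Here are their definitions. Let $X$ be a set of $2g$ elements with a fixed-point-free involution $\iota$. A \emph{weighted permutation representation} of dimension $g$ is a pair $\rho=(w,G)$, where
\begin{enumerate}
    \item $G$ is a transitive group of permutations of $X$ whose center contains $\iota$, and
    \item $w\colon X\to \bQ\cap[0,1]$ satisfies $w(x)+w(\iota x)=1$, and the multiplicity of each value is divisible by its denominator.
\end{enumerate}
It is \emph{geometrically simple} if the $2g$ functions $\sigma\mapsto w(\sigma x)$ on $G$ are distinct.

Let $A$ be a $g$-dimensional abelian variety over a finite field $\bF_q$ of characteristic $p$ such that $\End(A)\otimes\bQ$ is a CM field of degree $2g$ generated by Frobenius. Take for $X$ the set of Frobenius eigenvalues, for $\iota$ complex conjugation, for $G$ the Galois group of $\bQ(X)$, and for $w$ a $p$-adic valuation of $\bQ(X)$ with $w(q)=1$. We say that $\rho$ \emph{occurs in characteristic $p$} if it is isomorphic to a pair obtained in this way.

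Call a subgroup $D\subset G$ \emph{admissible} if $w$ is constant on each $D$-orbit and the sum of $w$ over each $D$-orbit is an integer. Write $\Gamma_K$ for the absolute Galois group of a field $K$, and $\Gamma_v$ for that of $\bQ_v$. All homomorphisms from these groups are continuous. Then $\rho$ is \emph{strongly $p$-admissible} if some homomorphism $\Gamma_p\to G$ has admissible image. This is necessary for $\rho$ to occur in characteristic $p$, and the conjecture asserts the converse.

\begin{conj}[{\cite[Section 1.3]{APFV}}]\label{conj}
A geometrically simple, strongly $p$-admissible weighted permutation representation occurs in characteristic $p$.
\end{conj}

This is false, even if one only asks that $\rho$ occur in some characteristic:

\begin{thm}\label{main:example}
\leavevmode
\begin{enumerate}
    \item There is a geometrically simple, strongly $2$-admissible $\rho=(w,G)$ of dimension $64$, with $G$ a $2$-group, which occurs in no characteristic.
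    \item For every $g$ divisible by $24$, there is a geometrically simple, strongly $2$-admissible $\rho$ of dimension $g$ which does not occur in characteristic $2$.
\end{enumerate}
\end{thm}

Both examples are instances of one general obstruction. Consider a pair $(\widetilde G,\chi)$ consisting of a central extension $\widetilde G$ of $G$ by $\{\pm1\}$ and a character $\chi\colon G\to\{\pm1\}$. We call the pair \emph{unramified} if
\begin{equation}\label{eq:unram}
\tilde\sigma\tilde\tau\tilde\sigma^{-1}\tilde\tau^{-n}=\chi(\tau)^{(n^2-1)/8}
\end{equation}
whenever $n$ is an odd positive integer, $\tau\in G$ has $2$-power order, and $\sigma\in G$ satisfies $\sigma\tau\sigma^{-1}=\tau^n$. Here $\tilde\sigma,\tilde\tau$ are lifts to $\widetilde G$; the left side does not depend on them. This is a finite group-theoretic condition.

Let $K$ be a local field of characteristic zero and $\varphi\colon\Gamma_K\to G$ a homomorphism. Let $K(\sqrt d)$ be the field cut out by $\chi\circ\varphi$. Using the Hilbert symbol of $K$, we define the \emph{sign} of $\varphi$ with respect to $(\widetilde G,\chi)$ by
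\[
\varepsilon(\varphi)\coloneqq
\begin{cases}
\phantom{-}(d,2)_K & \text{if $\varphi$ lifts to $\widetilde G$,}\\
-(d,2)_K & \text{otherwise.}
\end{cases}
\]

Finally, we say that $G$ \emph{satisfies} (BM) if the Brauer--Manin obstruction is the only obstruction to weak approximation for $\SL_N/G$ over $\bQ$. Every supersolvable group satisfies (BM) by a theorem of Harpaz and Wittenberg \cite{HW}. The property passes to split extensions with abelian kernel by a theorem of Harari \cite{Harari}. We recall the statements in Section \ref{sec:BM}.

\begin{thm}\label{main:general}
Let $\rho=(w,G)$ be geometrically simple, and assume that $G$ satisfies \textup{(BM)}.
\begin{enumerate}
    \item For an odd prime $p$, $\rho$ occurs in characteristic $p$ if and only if it is strongly $p$-admissible.
    \item $\rho$ occurs in characteristic $2$ if and only if there is a homomorphism $\Gamma_2\to G$ with admissible image whose sign is $+1$ with respect to every unramified pair.
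\end{enumerate}
The ``only if'' parts hold without assuming \textup{(BM)}.
\end{thm}

Note that $p$ may divide the order of $G$ in (1), so wild ramification is allowed. With \cite{HW, Harari}, we obtain an unconditional classification:

\begin{cor}\label{cor}
Suppose that $G$ is supersolvable, or is obtained from a supersolvable group by successive split extensions with abelian kernels. Then Conjecture \ref{conj} holds for $(w,G)$ for all $w$ and all odd $p$, and the criterion of Theorem \ref{main:general} \textup{(2)} holds for $p=2$.
\end{cor}

\begin{rem}
The closest earlier results are in \cite{APFV}. There it is shown that the realization problem is equivalent to an inverse Galois problem for CM fields with a local condition at $p$. That problem is related to the tame Grunwald problem, and all the representations with exceptional Tate classes are realized for $g\leq5$. Our examples are wildly ramified, so they do not conflict with the tame Grunwald conjecture.
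\end{rem}

\begin{rem}
We do not prove Conjecture \ref{conj} for odd $p$ and arbitrary $G$. Applied to $G=\{\pm1\}\wr H$ with slopes $0$ and $1$, it would realize every finite group $H$ as a Galois group over $\bQ$. On the other hand, Colliot-Th\'el\`ene's conjecture on rational points of rationally connected varieties predicts that every finite group satisfies (BM). So Theorem \ref{main:general} should give the correct statement in general.
\end{rem}

\begin{rem}
That the Grunwald problem can fail at primes dividing $\#G$ goes back to Wang \cite{Wang}, whose argument is used in Theorem \ref{main:example} (2); see \cite{DLN} for nonabelian examples. Unramified pairs describe the unramified Brauer group of $\SL_N/G$ over $\bQ$. General formulas for this group are due to Harari \cite{Harari}, Demarche \cite{Demarche}, Colliot-Th\'el\`ene \cite{CT} and Lucchini Arteche \cite{LA}. In particular, it is trivial when $\#G$ is odd \cite{CT}, and only primes dividing $\#G$ contribute to the obstruction \cite{LA}. We give a direct proof of the explicit form that we need.
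\end{rem}

We first pass from abelian varieties to Galois extensions of $\bQ$ by Honda--Tate theory. A slope with a large denominator forces the decomposition group at $p$ to be large. In our examples, this forces a certain Hilbert symbol to be $-1$ at $p=2$, while the structure of $G$ makes it $+1$ at every other place. We then show that the Brauer--Manin obstruction consists of nothing more than such signs at $2$.

\section{A lemma on Weil numbers}
The following is essentially the equivalence proved in \cite{APFV}. We include a proof.

\begin{lem}\label{Weil}
A geometrically simple $\rho=(w,G)$ occurs in characteristic $p$ if and only if there is a surjection $\Gamma_{\bQ}\to G$ which sends complex conjugation to $\iota$ and sends some decomposition group at $p$ onto an admissible subgroup.
\end{lem}

\begin{proof}
We recall the result of Honda and Tate \cite{Tate}. Let $\pi$ be a Weil $q$-number with no real conjugate. Define $X$, $G$, $w$ from the conjugates of $\pi$ as in the introduction, and let $D\subset G$ be the decomposition group of $w$. Then $w$ is $D$-invariant, and the places of $\bQ(\pi)$ above $p$ correspond to the orbits $Dx\subset X$. There is a simple abelian variety $A$ over $\bF_q$ with Frobenius $\pi$. Its endomorphism algebra is central over $\bQ(\pi)$, has invariant $w(x)\cdot\#(Dx)$ modulo $\bZ$ at the place $Dx$, and is split elsewhere. Hence this algebra is commutative if and only if $D$ is admissible, and then $2\dim A=\#X$. This proves the ``only if'' part.

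Conversely, let $L$ be the field cut out by a surjection as in the statement. Let $\fP$ be a prime of $L$ above $p$ with admissible decomposition group $D$, and let $e$ be its ramification index. Choose a common denominator $r$ for the values of $w$, and put
\[
\fa_x\coloneqq\prod_{\sigma\in G/D}(\sigma\fP)^{er\,w(\sigma^{-1}x)},\qquad x\in X.
\]
These integral ideals are well defined because $w$ is $D$-invariant. They satisfy $\sigma\fa_x=\fa_{\sigma x}$ and $\fa_x\fa_{\iota x}=(p^r)$. They are distinct because $\rho$ is geometrically simple.

Fix $x_0\in X$ with stabilizer $H$. Write $\fa_{x_0}^h=(a)$ with $h\geq1$, and set
\[
m\coloneqq h\cdot\#H,\qquad b\coloneqq\prod_{\sigma\in H}\sigma(a),\qquad \pi\coloneqq p^{rm}\,b/\iota(b),\qquad q\coloneqq p^{2rm}.
\]
Then $\pi$ is fixed by $H$, generates $\fa_{x_0}^{2m}$, and satisfies $\pi\cdot\iota(\pi)=q$. As $\iota$ is central, it is complex conjugation for every embedding of $L$. So $\pi$ is a Weil $q$-number.

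For $x=\sigma x_0$, the conjugate $\pi_x\coloneqq\sigma(\pi)$ generates $\fa_x^{2m}$. Thus $x\mapsto\pi_x$ is a $G$-equivariant bijection from $X$ onto the set of conjugates of $\pi$. In particular, no conjugate is real, and the conjugates generate $L$. Moreover, $v_{\fP}(\pi_x)/v_{\fP}(q)=w(x)$. By the first paragraph, the abelian variety attached to $\pi$ realizes $\rho$. It is geometrically simple, since the $\pi_x^n$ are distinct for every $n\geq1$.
\end{proof}

\section{Two counterexamples}
Let $D$ be a finite group of order $g>2$. Put $X\coloneqq D\times\{\pm1\}$ with $\iota(d,s)=(d,-s)$, and let
\[
G\coloneqq\{\pm1\}^D\rtimes D
\]
act on $X$ by sign changes and left translations. Define $w(d,1)\coloneqq1/g$ and $w(d,-1)\coloneqq1-1/g$. We write $\rho_D\coloneqq(w,G)$.

\begin{lem}\label{wreath}
The pair $\rho_D$ is geometrically simple. It is strongly $p$-admissible if and only if $D$ is a quotient of $\Gamma_p$. If it occurs in characteristic $p$, then there is a homomorphism $\Gamma_{\bQ}\to D$ whose restriction to $\Gamma_p$ is surjective.
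\end{lem}

\begin{proof}
We have $w(x)\neq w(\iota x)$. If $y\neq x,\iota x$, the sign change at $x$ alters $w(x)$ but not $w(y)$. So $\rho_D$ is geometrically simple.

The stabilizer of $w$ in $G$ is $D$. The sum of $w$ over an orbit of a subgroup $D'\subset D$ is $\pm\#D'/g$ modulo $\bZ$. Hence $D$ is the only admissible subgroup. This gives the second claim. The third follows from Lemma \ref{Weil} by composing with the projection $G\to D$.
\end{proof}

Let $V=(\bZ/2)^3$, with coordinates $x,y,z\in H^1(V,\bF_2)$. Let $D_{64}$ be the central extension of $V$ by $(\bZ/2)^3$ whose class has the three components
\begin{equation}\label{eq:classes}
y^2,\qquad z^2,\qquad x^2+yz
\end{equation}
in $H^2(V,\bF_2)$. A homomorphism $\Gamma_v\to V$ is a triple $(a,b,c)$ of square classes in $\bQ_v$. Cup product is the Hilbert symbol, and $(t,t)_v=(t,-1)_v$. So this homomorphism lifts to $D_{64}$ if and only if
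\begin{equation}\label{eq:symbols}
(b,-1)_v=(c,-1)_v=1,\qquad (a,-1)_v=(b,c)_v.
\end{equation}

\begin{prop}\label{64}
The group $D_{64}$ is a quotient of $\Gamma_2$. There is no prime $p$ and homomorphism $\Gamma_{\bQ}\to D_{64}$ whose restriction to $\Gamma_p$ is surjective.
\end{prop}

\begin{proof}
The classes $-1,2,5$ form a basis of $\bQ_2^\times/\bQ_2^{\times2}$, and
\[
(2,-1)_2=(5,-1)_2=1,\qquad(-1,-1)_2=(2,5)_2=-1.
\]
So $(a,b,c)=(-1,2,5)$ gives a surjection $\Gamma_2\to V$ that lifts to $D_{64}$. Suppose that a lift is not surjective. Then its image meets the kernel $(\bZ/2)^3$ inside a subgroup of index $2$, and the quotient of $D_{64}$ by that subgroup splits over $V$. This is impossible, because the classes \eqref{eq:classes} are linearly independent in $H^*(V,\bF_2)=\bF_2[x,y,z]$.

Now suppose that $\Gamma_{\bQ}\to D_{64}$ is surjective on $\Gamma_p$. It gives $a,b,c\in\bQ^\times$ which satisfy \eqref{eq:symbols} at every place $v$ and are independent modulo squares in $\bQ_p$. For odd $p$ there are only four square classes, so $p=2$. We compute $(b,c)_v$ at each place.
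\begin{itemize}
    \item If $v=\infty$, then $(b,-1)_v=1$ gives $b>0$. Hence $(b,c)_v=1$.
    \item If $v\equiv1\pmod4$, then $(b,c)_v=(a,-1)_v=1$.
    \item If $v\equiv3\pmod4$, then $(b,-1)_v=(c,-1)_v=1$ says that $b$ and $c$ have even valuation. Hence $(b,c)_v=1$.
    \item If $v=2$, then $b,c$ form a basis of the subgroup $\{1,2,5,10\}$ of classes $t$ with $(t,-1)_2=1$. The Hilbert symbol is alternating and nontrivial on this subgroup. Hence $(b,c)_2=-1$.
\end{itemize}
This contradicts the product formula $\prod_v(b,c)_v=1$.
\end{proof}

The second example is smaller, and rests on Wang's observation about the number $16$.

\begin{prop}\label{24}
Let $n$ be divisible by $8$, and let $D=\bZ/3\rtimes\bZ/n$, where a generator of $\bZ/n$ acts by $-1$. Then $D$ is a quotient of $\Gamma_p$ for every prime $p\equiv2\pmod3$. There is no homomorphism $\Gamma_{\bQ}\to D$ whose restriction to $\Gamma_2$ is surjective.
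\end{prop}

\begin{proof}
For $p\equiv2\pmod3$, adjoining $p^{1/3}$ to the unramified extension of $\bQ_p$ of degree $n$ gives a Galois extension with group $D$.

Suppose that $\Gamma_{\bQ}\to D$ is surjective on $\Gamma_2$. The quotient $D\to S_3$ gives an $S_3$-extension of $\bQ_2$. Its wild inertia group is a normal $2$-subgroup of $S_3$, hence trivial. So its inertia group has odd order, and its quadratic subfield is unramified.

The quotient $D\to\bZ/8$ gives an id\`ele class character $\psi=(\psi_v)$ of $\bQ$ with values in $\bZ/8$. The reduction of $\psi_2$ modulo $2$ cuts out the quadratic field just considered. Therefore $\psi_2(2)$ is odd, and $\psi_2(16)\neq0$. For $v\neq2$, one of $2,-2,-1$ is a square in $\bQ_v$, and
\[
16=(\sqrt2)^8=(\sqrt{-2})^8=(1+\sqrt{-1})^8.
\]
Hence $\psi_v(16)=0$ for all $v\neq2$. This contradicts $\sum_v\psi_v(16)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:example}]
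Apply Lemma \ref{wreath} to the group in Proposition \ref{64}, and to the group in Proposition \ref{24} with $n=g/3$.
\end{proof}

\section{Unramified pairs}
In this section $G$ is any finite group. Let $(\widetilde G,\chi)$ be a pair as in the introduction, and let $e\in H^2(G,\{\pm1\})$ be the class of $\widetilde G$. For a field $K$ of characteristic zero and $\varphi\colon\Gamma_K\to G$, we get a class
\begin{equation}\label{eq:class}
\varphi^*e+(d,2)\in H^2(\Gamma_K,\{\pm1\})=\Br(K)[2],
\end{equation}
where $K(\sqrt d)$ is cut out by $\chi\circ\varphi$. For a local field, $\varepsilon(\varphi)=1$ if and only if this class is zero.

\begin{lem}\label{local}
If $(\widetilde G,\chi)$ is unramified, then $\varepsilon(\varphi)=1$ for every place $v\neq2$ of $\bQ$ and every $\varphi\colon\Gamma_v\to G$. Conversely, if this holds for all but finitely many $v$, then the pair is unramified.
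\end{lem}

\begin{proof}
Let $K$ be a finite extension of $\bQ_\ell$ for an odd prime $\ell$, with residue field of order $n$. The tame quotient of $\Gamma_K$ is the profinite group generated by a Frobenius element $s$ and a generator $t$ of tame inertia, with the single relation $sts^{-1}=t^n$ \cite[7.5.3]{NSW}. Let $\varphi\colon\Gamma_K\to G$ be tame, and put $\sigma=\varphi(s)$, $\tau=\varphi(t)$.

Any lift of $\varphi$ to $\widetilde G$ is tame, since $\ell$ is odd. So a lift exists if and only if $\tilde\sigma\tilde\tau\tilde\sigma^{-1}=\tilde\tau^n$. Also, $(d,2)_K=-1$ if and only if $K(\sqrt d)/K$ is ramified and $2$ is not a square in the residue field. This means $\chi(\tau)=-1$ and $n\equiv\pm3\pmod8$. Therefore
\begin{equation}\label{eq:tame}
\varepsilon(\varphi)=\tilde\sigma\tilde\tau\tilde\sigma^{-1}\tilde\tau^{-n}\cdot\chi(\tau)^{(n^2-1)/8}.
\end{equation}

Assume that the pair is unramified. Let $\ell$ be odd and let $\varphi\colon\Gamma_\ell\to G$ be arbitrary. The preimage of a Sylow $2$-subgroup of $\varphi(\Gamma_\ell)$ is $\Gamma_K$ for an extension $K/\bQ_\ell$ of odd degree. Restriction to $K$ is injective on $\Br(\bQ_\ell)[2]$, so it does not change the sign. The restriction of $\varphi$ to $\Gamma_K$ has image a $2$-group. It is therefore tame, and $\tau$ has $2$-power order. Its sign is $1$ by \eqref{eq:unram} and \eqref{eq:tame}.

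For $v=\infty$, let $\tau$ be the image of complex conjugation. Then $\tilde\tau^4=1$, and \eqref{eq:unram} with $\sigma=1$ and $n=7$ gives $\tilde\tau^6=1$. So $\tilde\tau^2=1$ and $\varphi$ lifts. Since $(d,2)_{\bR}=1$, the sign is $1$.

Conversely, let $\sigma,\tau,n$ be as in \eqref{eq:unram}. Let $M\geq8$ be a power of $2$ with $\tilde\tau^M=1$. There are infinitely many primes $\ell\equiv n\pmod M$. For each of them, $s\mapsto\sigma$, $t\mapsto\tau$ defines a tame homomorphism $\Gamma_\ell\to G$. Replacing $n$ by $\ell$ changes neither side of \eqref{eq:unram}. So \eqref{eq:unram} follows from \eqref{eq:tame} for large $\ell$.
\end{proof}

Let $G$ act trivially on $\bQ^\times=\{\pm1\}\times\bigoplus_\ell\ell^{\bZ}$. Since $H^2(G,\bZ)=\Hom(G,\bQ/\bZ)$, we have
\[
H^2(G,\bQ^\times)=H^2(G,\{\pm1\})\oplus\bigoplus_\ell\Hom(G,\bQ/\bZ).
\]
Write an element as $\beta=(e,(\chi_\ell)_\ell)$. A homomorphism $\varphi\colon\Gamma_v\to G$ gives a class $\varphi^*\beta\in\Br(\bQ_v)$. For finite $v$, its invariant is
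\begin{equation}\label{eq:inv}
\inv_v(\varphi^*\beta)=\inv_v(\varphi^*e)+\sum_\ell(\chi_\ell\circ\varphi)(\rec_v(\ell)),
\end{equation}
where $\rec_v$ is the local reciprocity map \cite[XIV, \S1]{Serre}. We identify a pair $(\widetilde G,\chi)$ with the element $\beta$ for which $e$ is the class of $\widetilde G$, $\chi_2$ is $\chi$ written additively, and $\chi_\ell=0$ for odd $\ell$. Then $\varphi^*\beta$ is the class \eqref{eq:class}.

\begin{prop}\label{Brauer}
Let $\beta\in H^2(G,\bQ^\times)$. Suppose that, for all but finitely many primes $v$, we have $\varphi^*\beta=0$ for every $\varphi\colon\Gamma_v\to G$. Then $\beta$ is an unramified pair.
\end{prop}

\begin{proof}
Let $\widetilde G$ be the extension with class $e$. Fix $\tau\in G$ of order $m$. Write $\chi_\ell(\tau)=a_\ell/m$ with integers $0\leq a_\ell<m$, and put $a\coloneqq\prod_\ell\ell^{a_\ell}$.

Let $v\equiv1\pmod{2m}$ be a prime, large enough that the hypothesis applies and $\chi_v=0$. Define a tame homomorphism $\varphi\colon\Gamma_v\to\langle\tau\rangle$ by $s\mapsto1$, $t\mapsto\tau$. It lifts to $\widetilde G$ because $\tilde\tau^{2m}=1$. Hence $\varphi^*e=0$.

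The map $\varphi\circ\rec_v$ sends $\bZ_v^\times$ onto $\langle\tau\rangle$, and its kernel there is the group of $m$-th powers. If it sends $\ell\neq v$ to $\tau^{k_\ell}$, then it sends $a$ to $\tau^{\sum k_\ell a_\ell}$. By \eqref{eq:inv}, $\sum_\ell k_\ell a_\ell/m$ is an integer. So $a$ is an $m$-th power in $\bQ_v$.

Let $\alpha$ be the positive real $m$-th root of $a$. We have shown that almost every prime that splits completely in $\bQ(\zeta_{2m})$ also splits completely in the Galois extension $\bQ(\zeta_{2m},\alpha)$. By the Chebotarev density theorem, $\alpha\in\bQ(\zeta_{2m})$. Then $\bQ(\alpha)$ is a real Galois extension of $\bQ$, so the conjugates of $\alpha$ lie in $\{\pm\alpha\}$. Thus
\[
\alpha^2=\prod_\ell\ell^{2a_\ell/m}\in\bQ.
\]
It follows that $2\chi_\ell(\tau)=0$ for all $\ell$. If $m$ is a power of $2$, then $\bQ(\alpha)$ is unramified at odd primes. In that case $\alpha^2$ has even valuation at each odd $\ell$, that is, $\chi_\ell(\tau)=0$.

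Since $\tau$ was arbitrary, every $\chi_\ell$ has order at most $2$. For odd $\ell$ it also vanishes on all elements of $2$-power order, hence is zero. So $\beta$ is a pair $(\widetilde G,\chi)$, and it is unramified by Lemma \ref{local}.
\end{proof}

\section{Weak approximation for $\SL_N/G$}\label{sec:BM}
It remains to construct number fields when there is no obstruction. For this we use known approximation theorems.

Choose an embedding $G\subset\SL_N(\bQ)$. Put $Y\coloneqq\SL_N/G$, let $y_0\in Y(\bQ)$ be the image of the identity, and let $\overline Y$ be a smooth compactification of $Y$ over $\bQ$. By definition, $G$ satisfies (BM) if $Y(\bQ)$ is dense in
\[
\Bigl\{(y_v)\in\prod_v\overline Y(\bQ_v)\Bigm|\sum_v\inv_v\beta(y_v)=0\text{ for all }\beta\in\Br(\overline Y)\Bigr\}.
\]
This does not depend on the choices; see \cite{Harari}.

\begin{thm}\label{approximation}
\leavevmode
\begin{enumerate}
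    \item \textup{(Harpaz--Wittenberg \cite[Th\'eor\`eme B]{HW})} Every finite supersolvable group satisfies \textup{(BM)}.
    \item \textup{(Harari \cite[Th\'eor\`eme 1]{Harari})} If $H$ satisfies \textup{(BM)} and $M$ is a finite abelian group with an action of $H$, then $M\rtimes H$ satisfies \textup{(BM)}.
\end{enumerate}
\end{thm}

So Corollary \ref{cor} follows from Theorem \ref{main:general}. We also need three standard facts.
\begin{enumerate}
    \item[(a)] Let $K$ be a field of characteristic zero. The fiber of $\SL_N\to Y$ over $y\in Y(K)$ is a $G$-torsor, and gives a homomorphism $\varphi_y\colon\Gamma_K\to G$ up to conjugation. Every homomorphism arises in this way, as $H^1(K,\SL_N)$ is trivial. If $K$ is a local field, the class of $\varphi_y$ is locally constant in $y$.
    \item[(b)] The variety $\SL_N$ has only constant units, trivial Picard group, and Brauer group $\Br(\bQ)$. So the Hochschild--Serre spectral sequence for $\SL_N\to Y$ identifies $\{\beta\in\Br(Y)\mid\beta(y_0)=0\}$ with $H^2(G,\bQ^\times)$. Under this identification, $\beta(y)=\varphi_y^*\beta$.
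    \item[(c)] A class in $\Br(\overline Y)$ extends to a proper model over some $\bZ[1/n]$. Since $\Br(\bZ_v)=0$, it vanishes on $\overline Y(\bQ_v)$ for all but finitely many $v$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main:general}]
Suppose that $\rho$ occurs in characteristic $p$, and take $\varphi\colon\Gamma_{\bQ}\to G$ as in Lemma \ref{Weil}. Its restriction $\varphi_p$ to a suitable decomposition group has admissible image. For an unramified pair, the reciprocity law for the class \eqref{eq:class} in $\Br(\bQ)$ gives $\prod_v\varepsilon(\varphi_v)=1$. By Lemma \ref{local}, all factors with $v\neq2$ are $1$. Hence $\varepsilon(\varphi_2)=1$. This proves the ``only if'' parts, with no assumption on $G$.

Conversely, let $\varphi_p\colon\Gamma_p\to G$ have admissible image. If $p=2$, assume that its sign is $+1$ for every unramified pair. We choose $\varphi_v\colon\Gamma_v\to G$ at the other places as follows.
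\begin{itemize}
    \item The homomorphism $\varphi_\infty$ sends complex conjugation to $\iota$.
    \item Choose distinct odd primes $\ell_\gamma\neq p$, one for each $\gamma\in G$. The homomorphism $\varphi_{\ell_\gamma}$ is unramified and sends Frobenius to $\gamma$.
    \item At every remaining place, $\varphi_v$ is trivial.
\end{itemize}
By (a), there are points $y_v\in Y(\bQ_v)$ with $\varphi_{y_v}$ conjugate to $\varphi_v$.

We claim that $\sum_v\inv_v\beta(y_v)=0$ for every $\beta\in\Br(\overline Y)$. This holds for constant classes, so we may assume $\beta(y_0)=0$. By (a), (b) and (c), $\beta$ satisfies the hypothesis of Proposition \ref{Brauer}. Hence it is an unramified pair. Lemma \ref{local} gives $\beta(y_v)=0$ for all $v\neq2$. We also have $\beta(y_2)=0$: for $p=2$ this is our assumption, and for odd $p$ the homomorphism $\varphi_2$ is trivial. This proves the claim.

By (BM) and (a), there is a homomorphism $\varphi\colon\Gamma_{\bQ}\to G$ whose restriction to $\Gamma_v$ is conjugate to $\varphi_v$ for $v=p$, for $v=\infty$, and for every $v=\ell_\gamma$. Its image meets every conjugacy class of $G$. A finite group is not the union of the conjugates of a proper subgroup, so $\varphi$ is surjective. It sends complex conjugation to $\iota$, because $\iota$ is central. By surjectivity, some decomposition group at $p$ has image exactly $\varphi_p(\Gamma_p)$, which is admissible. So $\rho$ occurs in characteristic $p$ by Lemma \ref{Weil}.
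\end{proof}

\begin{rem}
Corollary \ref{cor} applies to the groups $\{\pm1\}^D\rtimes D$ in Theorem \ref{main:example}, since $D$ is supersolvable in both cases. Hence the examples in Theorem \ref{main:example} (2) do occur in every odd characteristic $p\equiv2\pmod3$. Taking $\varphi_2$ trivial, we also see that each of these groups occurs in characteristic $2$ if the slopes $1/g$ and $1-1/g$ are replaced by $0$ and $1$. Thus the obstruction concerns the group and the Newton polygon together.
\end{rem}

\begin{thebibliography}{DKZB}

\bibitem[APFV]{APFV}
S.~Arango-Pi\~neros, S.~Frengley, and S.~Vemulapalli,
\emph{Galois groups of simple abelian varieties over finite fields and exceptional Tate classes},
preprint (2025), arXiv:2505.09589.

\bibitem[CT]{CT}
J.-L.~Colliot-Th\'el\`ene,
\emph{Groupe de Brauer non ramifi\'e de quotients par un groupe fini},
Proc. Amer. Math. Soc. \textbf{142} (2014).

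\bibitem[Dem]{Demarche}
C.~Demarche,
\emph{Groupe de Brauer non ramifi\'e d'espaces homog\`enes \`a stabilisateurs finis},
Math. Ann. \textbf{346} (2010).

\bibitem[DLN]{DLN}
C.~Demarche, G.~Lucchini Arteche, and D.~Neftin,
\emph{The Grunwald problem and approximation properties for homogeneous spaces},
Ann. Inst. Fourier \textbf{67} (2017).

\bibitem[DKZB]{DKZB}
T.~Dupuy, K.~S.~Kedlaya, and D.~Zureick-Brown,
\emph{Angle ranks of abelian varieties},
Math. Ann. \textbf{389} (2024).

\bibitem[Har]{Harari}
D.~Harari,
\emph{Quelques propri\'et\'es d'approximation reli\'ees \`a la cohomologie galoisienne d'un groupe alg\'ebrique fini},
Bull. Soc. Math. France \textbf{135} (2007).

\bibitem[HW]{HW}
Y.~Harpaz and O.~Wittenberg,
\emph{Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse},
J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem[LA]{LA}
G.~Lucchini Arteche,
\emph{The unramified Brauer group of homogeneous spaces with finite stabilizer},
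Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[NSW]{NSW}
J.~Neukirch, A.~Schmidt, and K.~Wingberg,
\emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Ser]{Serre}
J.-P.~Serre,
\emph{Local fields}, Graduate Texts in Mathematics, vol.~67, Springer, 1979.

\bibitem[Tat]{Tate}
J.~Tate,
\emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T.~Honda)},
S\'eminaire Bourbaki 1968/69, Exp.~352.

\bibitem[Wan]{Wang}
S.~Wang,
\emph{A counter-example to Grunwald's theorem},
Ann. of Math. (2) \textbf{49} (1948).

\end{thebibliography}

\end{document}
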